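# Continuous superpositions of breathers and the sharp wave-breaking time for the complex short pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a perturbed plane wave of the focusing complex short pulse equation can break. The multi-breather solutions of the Darboux transformation are extended to continuous superpositions of Akhmediev breathers, which are then used to control arbitrary Sobolev perturbations. Every plane wave, however small its steepness, breaks under arbitrarily small perturbations. The earliest breaking time for perturbations of size $\varepsilon$ satisfies $\Gamma T_\varepsilon=\log\frac1\varepsilon+\frac{2N-1}{4}\log\log\frac1\varepsilon+\mathrm{const}+o(1)$. Here $\Gamma$ is the maximal modulational growth rate and $N$ is an explicit integer, the least order of a most unstable breather that can overturn the wave. The data that break contain an open dense set.

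## I. Introduction

For the focusing nonlinear Schrödinger (NLS) equation, modulational instability (MI) of a plane wave produces breathers and rogue waves, but the solution stays smooth. Pulses of a few optical cycles are described instead by the short pulse equation [1] and by the complex short pulse (CSP) equation [2]
$$q_{xt}+q+\tfrac12(|q|^2q_x)_x=0,\tag{1}$$
whose solutions can develop infinite slope.

Ling, Feng and Zhu [3] constructed multi-soliton, multi-breather and higher order rogue wave solutions of (1). On a plane wave of amplitude $\beta/2$ and wavenumber $2/\gamma$, they found that the first order rogue wave is smooth for $\beta^2<\gamma^2/3$, and cusped or looped otherwise. They gave a similar threshold at second order and suggested a link between MI and wave breaking.

The construction was later extended to coupled and semi-discrete equations [4,5]. Long-time asymptotics are known on the zero background [6] and, in the defocusing case, on finite-genus backgrounds [7]. For the real equation on the zero background, small data give global solutions [8] and some large data break [9]. For the NLS equation, plane wave perturbations have been studied in Sobolev spaces [10], through special breathers [11], by long-time asymptotics [12] and in the periodic setting [13]. To our knowledge, the lifespan of a perturbed plane wave of (1) has not been determined.

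The aim of this paper is to pass from the special solutions of [3] to all small perturbations. Put
$$\tan\alpha=\frac\beta\gamma,\qquad \sin\varphi_*=\frac{\sin\alpha}{\sqrt2},\qquad N=\Big\lceil\frac{\pi/2-\alpha}{2\varphi_*}\Big\rceil ,\tag{2}$$
with acute angles $\alpha,\varphi_*$. We prove that the earliest breaking time among perturbations of $H^k$ norm at most $\varepsilon$ is
$$\frac{4\gamma}{\beta^2}\Big(\log\frac1\varepsilon+\frac{2N-1}{4}\log\log\frac1\varepsilon\Big)+O(1),$$
and we identify the $O(1)$ term up to $o(1)$ (Proposition 3). The steepness therefore fixes the order of the breather that causes breaking, while breaking itself occurs at every steepness. We also prove that breaking is generic (Proposition 4).

Several tools are borrowed. The Darboux factors are those of [3,14,15]. Replacing poles by jumps on circles follows [16], and continuum limits of NLS breathers appear in [17]. The addition of angles in Proposition 1(ii) is the analogue of the NLS peak-height formula [18].

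Section II constructs the superpositions. Section III treats the breaking time and Section IV genericity. Section V contains the conclusions. The appendices give the lower bound, a one-sided estimate and the MI analysis.

## II. Generalized Darboux transformation and superpositions of breathers

### A. Lax pair and plane wave

By the scaling $q\mapsto p\,q(x/p,pt)$ we may take $\gamma=2$. The plane wave is then
$$q_0=b\,e^{-i(\xi+t)},\qquad \xi=x-\Gamma t,\qquad b=\tan\alpha>0,\qquad \Gamma=b^2/2 .$$
The hodograph transformation turns (1) into the coupled dispersionless system
$$x_t=\tfrac12|q|^2,\qquad q_{yt}=-x_yq,\qquad x_y^2+|q_y|^2=1+b^2\tag{3}$$
for $x(y,t)$ and $q(y,t)$. Define $\theta\in[0,\pi]$ by $x_y=\sqrt{1+b^2}\cos\theta$. Where $\theta<\pi/2$, the function $q$ solves (1) in the variables $(x,t)$, and $|q_x|=\tan\theta$. A point with $\theta>\pi/2$ lies on a loop.

With the Pauli matrices $\sigma_j$, the Lax pair is
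$$\Psi_y=\frac i\lambda R_y\Psi,\qquad \Psi_t=\frac14\big(i\lambda\sigma_3+[\sigma_3,R]\big)\Psi,\qquad R=\begin{pmatrix}x&\bar q\\ q&-x\end{pmatrix}.\tag{4}$$
For the plane wave $R_0$ we have $\xi=y$ and $\Psi_0=Ge^{iK\tau}$, where
$$G=e^{i(y+t)\sigma_3/2},\qquad K(\lambda)=(\lambda-2)\sigma_3+2b\sigma_2,\qquad \tau=\frac t4-\frac y{2\lambda}.$$
The eigenvalues of $K$ are $\pm\mu$, with $\mu^2=(\lambda-2)^2+4b^2$.

The unstable wavenumbers $0<\kappa<\sin\alpha$ correspond to
$$\lambda(\kappa)=\frac{2+2i\sqrt{b^2-(1+b^2)\kappa^2}}{1-\kappa^2},\qquad \mu=-\kappa\lambda(\kappa),\qquad \Omega(\kappa)=-\frac i2\kappa\lambda(\kappa).$$
At these points $2i\mu\tau=i\kappa y+\Omega t$. The growth rate $\operatorname{Re}\Omega$ is largest at $\kappa_*=b/\sqrt{2+b^2}$, and
$$\operatorname{Re}\Omega=\Gamma-a(\kappa-\kappa_*)^2+O(|\kappa-\kappa_*|^3),\qquad a=\tfrac14(2+b^2)^3 .$$
At $\kappa_*$ we have
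$$\lambda_*=(2+b^2)(1+i\kappa_*),\qquad \arg\lambda_*=\varphi_*,\qquad \lambda_*'=\frac{\lambda_*^2}{2i},\qquad \frac{d\arg\lambda}{d\kappa}<0 .$$
Since $\varphi_*<\pi/4$, definition (2) gives
$$\alpha+2(N-1)\varphi_*<\pi/2\le\alpha+2N\varphi_*<\pi .$$

### B. Higher order Darboux matrices

Fix a small closed disc $D$ centred at $\lambda_*$, in the open first quadrant, on which the above branch of $\mu$ is analytic and nonzero. Let $D^*$ be its complex conjugate. Put
$$\mathcal N=(K+\mu)\sigma_1=\begin{pmatrix}-2ib&\mu+\lambda-2\\ \mu-\lambda+2&2ib\end{pmatrix}.$$
Then $\mathcal N^2=0$ and $K\mathcal N=\mu\mathcal N=-\mathcal NK$.

Let $h(\lambda)$ be analytic outside a compact subset of the interior of $D$, with $h(\infty)=0$, and write $\|h\|=\max_{\partial D}|h|$. We seek a matrix $M=M[h]$, analytic outside $D\cup D^*$, such that

- $M=I+M_1/\lambda+O(\lambda^{-2})$ at infinity;
- $M(\lambda)=\sigma_2\overline{M(\bar\lambda)}\sigma_2$;
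- $M(I+h\mathcal N)$ extends analytically into $D$.

By Liouville's theorem a solution is unique and has $\det M=1$. In particular $M(0)$ is unitary. Let $\Sigma$ be a conjugate pair of circles slightly larger than $\partial D$ and $\partial D^*$, and let $|M|$ be the maximum norm on $\Sigma$. It controls $M(0)$ and $M_1$ by Cauchy's formula.

Identify traceless Hermitian matrices with vectors in $\mathbb R^3$, and set $\mathbf n_0=\cos\alpha\,\sigma_3-\sin\alpha\,\sigma_2$. Let $\theta[h]$ be the angle between $\sigma_3$ and $M(0)\mathbf n_0M(0)^{-1}$.

**Proposition 1.** *Let $\zeta$ lie in the concentric disc of half the radius of $D$. For $c\in\mathbb C^m$ put $h_c=\sum_{j=0}^{m-1}c_j(\lambda-\zeta)^{-j-1}$. There are constants $C_0\ge1$, $C$ and $\eta_0>0$, independent of $m,c,\zeta$, with the following properties.*

*(i) $M[h_c]$ exists, is continuous in $(c,\zeta)$, and is bounded by $C_0^m$ outside $D\cup D^*$.*

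*(ii) $\theta[h_c]\le\alpha+2m\arg\zeta$.*

*(iii) For fixed $\zeta$ and $m\ge1$, $\limsup_{|c|\to\infty}\theta[h_c]\le\alpha+2(m-1)\arg\zeta$.*

*(iv) If $\|h-h_c\|\le\eta_0C_0^{-2m}$, then $M[h]$ exists and $|M[h]-M[h_c]|\le CC_0^{3m}\|h-h_c\|$.*

**Proof:** Put $B=(\lambda-\zeta)/(\lambda-\bar\zeta)$. For a line $\ell\subset\mathbb C^2$ with orthogonal projector $P_\ell$, let $F_\ell=I+(B-1)P_\ell$.

Given an analytic vector $w$ with $w(\zeta)\neq0$, define
$$w_0=w,\qquad \ell_j=\operatorname{span}w_{j-1}(\zeta),\qquad w_j=\frac{F_{\ell_j}w_{j-1}}{\lambda-\zeta},\qquad F[w]=F_{\ell_m}\cdots F_{\ell_1}.$$
Then $F[w]w=(\lambda-\zeta)^mw_m$. Also $P_{\ell_j}w_j(\zeta)\ne0$, so consecutive lines are never orthogonal. Conversely, any chain of lines with this property arises from $w=(\lambda-\zeta)^m(F_{\ell_m}\cdots F_{\ell_1})^{-1}e$, where $0\ne e\in\ell_m$. This $w$ is unique modulo $(\lambda-\zeta)^m$, up to a scalar function.

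(i) The vectors $v=(\mu+\lambda-2,\,2ib)^T$ and $\sigma_1v$ are eigenvectors of $K$ for $\mu$ and $-\mu$. They satisfy $\mathcal Nv=0$ and $\mathcal N\sigma_1v=2\mu v$. Set
$$W=F[v],\qquad v_+=B^{-m}Wv,\qquad v_-=W\sigma_1v .$$
Then $v_\pm$ are analytic in $D$ and $\det(v_+,v_-)=\det(v,\sigma_1v)\neq0$. Define
$$M=B^{-m}\,F[v_-+gv_+]\,W,\qquad g=2\mu B^mh_c .\tag{5}$$
Both $Mv$ and $M(\sigma_1v+2\mu h_cv)$ are analytic in $D$. Moreover $\det M=1$ and $M(\bar\lambda)^\dagger M(\lambda)=I$, which give the required symmetry. Hence $M=M[h_c]$. The bound holds because $B^{\pm1}$ is bounded outside $D\cup D^*$.

Call a chain *admissible* if no two consecutive lines are orthogonal and $\ell_1\neq\operatorname{span}v_+(\zeta)$. The map from $c$ to the chain of $v_-+gv_+$ is a homeomorphism of $\mathbb C^m$ onto the admissible chains. Since $g(\zeta)=2\mu(\zeta)(\zeta-\bar\zeta)^{-m}c_{m-1}$, the coefficient $c_{m-1}$ depends only on $\ell_1$.

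(ii) The matrix $K'=WKW^{-1}$ has eigenvectors $v_\pm$, so it is regular at $\zeta$. By symmetry it is regular at $\bar\zeta$. Thus $K'=\lambda\sigma_3+K'(0)$. The identity $K'^2=\mu^2$ then shows that
$$\mathbf n'=W(0)\mathbf n_0W(0)^{-1}=-\frac{K'(0)}{2\sqrt{1+b^2}}$$
makes the angle $\alpha$ with $\sigma_3$. Each $F_{\ell_j}(0)$ acts as a rotation through $2\arg\zeta$ about the axis determined by $\ell_j$. The triangle inequality gives (ii).

(iii) If $|c|\to\infty$, a subsequence of the chains converges to a chain that is not admissible. If two consecutive lines are orthogonal, their rotations cancel. If $\ell_1=\operatorname{span}v_+(\zeta)$, then $F_{\ell_1}K'F_{\ell_1}^{-1}$ is regular at $\zeta$. By the argument for (ii), the first rotation then leaves the angle equal to $\alpha$. In either case at most $m-1$ rotations contribute.

(iv) Write $M[h]=EM_c$ with $M_c=M[h_c]$. Because $\mathcal N^2=0$, the matrix $E$ must have the jump
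$$M_c\big(I+(h-h_c)\mathcal N\big)M_c^{-1}$$
on $\partial D$, and the symmetric jump on $\partial D^*$. Only the exterior values of $M_c$ occur, so the jump is $I+O(C_0^{2m}\|h-h_c\|)$, however large $c$ is. Such a small-norm problem is solved by a Neumann series [19], and $E-I$ obeys the same bound on $\Sigma$. $\square$

**Lemma 1.** *For $m=N$ and $\zeta=\lambda_*$, the number*
$$c_*=\min\{|c_{N-1}|:\ \theta[h_c]\ge\pi/2\}\tag{6}$$
*exists and is positive. For each $\eta>0$ there is a continuous map $\zeta\mapsto c(\zeta)\in\mathbb C^N$, defined near $\lambda_*$, such that $|c_{N-1}(\zeta)|\le c_*+\eta$ and*
$$\theta[h_{c(\zeta)}]\ge\pi/2+\arg\zeta-\varphi_*\qquad\text{whenever }\arg\zeta\ge\varphi_* .$$

**Proof:** Call a line *straight* if its rotation moves $\mathbf n'$ away from $\sigma_3$ along the meridian. It differs from $\operatorname{span}v_+(\zeta)$, whose rotation preserves the angle. Repeating it $N$ times gives an admissible chain with $\theta=\alpha+2N\arg\zeta$. So the set in (6) is nonempty. It is compact by Proposition 1(i),(iii). On it $c_{N-1}\ne0$, by Proposition 1(ii) with $m=N-1$.

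Take a minimizer. If its first line is straight, use the straight chain for every $\zeta$.

Otherwise let $\theta_1$ be the polar angle after the first rotation, so that $\theta_1\ge\pi/2-2(N-1)\varphi_*$. An axis at distance $s$ from $\mathbf n'$ displaces $\mathbf n'$ by $d$, where $\sin(d/2)=\sin\varphi_*\sin s$. Turning the axis about $\mathbf n'$ turns the direction of displacement. Hence the map from axes to images of $\mathbf n'$ is open onto the closed cap of radius $2\varphi_*$ about $\mathbf n'$. The only local maximum of the polar angle on this cap is the point reached by the straight line.

A small change of $\ell_1$ therefore increases $\theta_1$. Choose the remaining lines to add $2\varphi_*$ each, and perturb the chain slightly to make it admissible. This gives a vector $c$ with $\theta[h_c]>\pi/2$ and $|c_{N-1}|<c_*+\eta$. By continuity the same $c$ works for all $\zeta$ near $\lambda_*$. $\square$

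### C. Continuous superpositions

Fix a short interval $\Delta$ centred at $\kappa_*$. We require that on $\Delta$ the distance $|\lambda(\kappa)-\lambda_*|$ is at most $(4C_0^2)^{-1}$ times the radius of $D$, and that $\operatorname{Re}\Omega\le\Gamma-\frac a2(\kappa-\kappa_*)^2$. For $r\in L^2(\Delta)$ define
$$h(\lambda;y,t)=\int_\Delta\frac{r(\kappa)e^{i\kappa y+\Omega t}}{\lambda-\lambda(\kappa)}\,d\kappa,\qquad c_j(y,t)=\int_\Delta r\,e^{i\kappa y+\Omega t}(\lambda(\kappa)-\lambda_*)^j\,d\kappa.\tag{7}$$
Point masses in place of $r$ would give multi-breathers of Akhmediev type, as in [3].

**Proposition 2.** *For every $r\in L^2(\Delta)$, the matrix $M=M[h]$ exists for all $(y,t)$, and*
$$R=R_0-iGM_1G^{-1}$$
*is a smooth solution of (3) with $\theta=\theta[h]$. On each strip $0\le t\le T$, $|M|$ is bounded and $M\to I$ uniformly as $|y|\to\infty$.*

**Proof:** Take $\zeta=\lambda_*$ and $c=(c_0,\dots,c_{m-1})$ from (7). Expanding the Cauchy kernel gives
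$$\|h-h_c\|\le C(4C_0^2)^{-m}\int_\Delta|re^{\Omega t}|\,d\kappa .$$
So Proposition 1(iv) applies for large $m$. It gives existence, smoothness and boundedness. The limit $M\to I$ follows from the Riemann–Lebesgue lemma.

Put $\Psi=GMe^{iK\tau}$. We have $e^{-iK\tau}\mathcal Ne^{iK\tau}=e^{-2i\mu\tau}\mathcal N$, and $he^{-2i\mu\tau}-h(\lambda;0,0)$ is analytic in $D$. Hence $\Psi\,(I+h(\lambda;0,0)\mathcal N)$ is analytic and invertible in $D$. It follows that $\Psi_y\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ extend analytically to $D$, and by symmetry to $D^*$.

Expansion at $0$ and $\infty$ now gives (4), together with
$$R_y=\sqrt{1+b^2}\,GM(0)\mathbf n_0M(0)^{-1}G^{-1}.$$
This yields $\theta=\theta[h]$ and the last equation of (3). The second equation is the compatibility condition of (4). The $(1,1)$ entry of the $t$-equation for $GMG^{-1}$, at order $\lambda^{-1}$, reads $(x-\Gamma t)_t=\frac12(|q|^2-b^2)$, which is the first equation. $\square$

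To return to physical coordinates, write $q=(b+u_r(\xi,t))e^{-i(\xi+t)}$. Define
$$u_r^{\rm lin}=\int_\Delta rA_+e^{i\kappa\xi+\Omega t}d\kappa+\overline{\int_\Delta rA_-e^{i\kappa\xi+\Omega t}d\kappa},\qquad A_\pm=\pm i\big(2+2b^2-(1\pm\kappa)\lambda(\kappa)\big).$$
At $\kappa_*$ one finds $|A_+|^2+|A_-|^2=8b^2(1+b^2)$.

**Lemma 2.** *Suppose $|M|\le\Lambda$ and $\cos\theta\ge1/\Lambda$ on $\mathbb R\times[0,T]$, and put $\delta=\|r\|_{L^2}e^{\Gamma t}$. Then $u_r$ is single-valued, $u_r\in C^1([0,T];H^j)$ for all $j$, and*
$$\|u_r\|_{H^j}\le C\delta,\qquad \|u_r\|_{W^{j,\infty}}\le C\min(1,\delta),\qquad \|u_r-u_r^{\rm lin}\|_{L^2}\le C\delta^2 ,$$
*where $C$ depends only on $b,j,\Lambda$.*

**Proof:** Let $H(y,t)=\|h\|$. Plancherel's theorem and Cauchy's formula on a smaller circle give $\|H\|_{L^2_y}+\|H\|_{L^\infty_y}\le C\delta$. The Neumann series with $m=0$, and the bound $|M|\le\Lambda$ where $H$ is not small, give
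$$|M-I|\le CH,\qquad M_1=Z^\dagger-Z+O(H^2),\qquad Z=\int_\Delta re^{i\kappa y+\Omega t}\mathcal N(\lambda(\kappa))\,d\kappa .$$

In terms of $M$, the Lax pair reads
$$M_y=\frac i{2\lambda}\Big(MK-\big(\lambda\sigma_3+M(0)K(0)M(0)^{-1}\big)M\Big),\qquad M_t=\frac i4\big([K,M]-[\sigma_3,M_1]M\big).$$
The right sides are polynomial in $M|_\Sigma$ and vanish at $M=I$. So every derivative of $M$ is $O(|M-I|)$, which is $O(\min(1,H))$.

Finally,
$$\xi=y+\chi,\qquad \chi=-i(M_1)_{11},\qquad b+u_r=e^{i\chi}\big(b-i(M_1)_{21}\big).$$
The map $y\mapsto\xi$ is a diffeomorphism with derivative bounded above and below, so the first two bounds follow. Inserting $M_1=Z^\dagger-Z$ and linearizing gives $u_r^{\rm lin}(y,t)$. Replacing $y$ by $\xi$ costs $O(\delta^2)$ in $L^2$. $\square$

## III. The earliest breaking time

For a general solution $q=(b+u(\xi,t))e^{-i(\xi+t)}$, equation (1) becomes
$$u_t+\mathcal Au+f(u)u_\xi=if(u)(b+u),\qquad f(u)=b\operatorname{Re}u+\tfrac12|u|^2,\tag{8}$$
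where $\mathcal A$ is the Fourier multiplier $i\kappa/(1-\kappa)$. Fix an integer $k\ge2$. We use the conventions $u=\int\hat ue^{i\kappa\xi}d\kappa$ and $\|u\|_{H^k}^2=2\pi\int(1+\kappa^2)^k|\hat u|^2d\kappa$.

Each $u_0\in H^k$ has a unique maximal solution $u\in C([0,T^*(u_0));H^k)$ (Appendix C). If $T^*<\infty$, then $\|q\|_{W^{1,\infty}}$ becomes unbounded, and we say that the solution *breaks*. Define
$$T_\varepsilon=\inf\{T^*(u_0):\ \|u_0\|_{H^k}\le\varepsilon\}.$$
With $n=N-1$, set
$$\nu^2=16\pi b^2(1+b^2)(1+\kappa_*^2)^k,\qquad J^2=\sqrt{\frac\pi{2a}}\;n!\,\Big(\frac{|\lambda_*'|^2}{4a}\Big)^n .$$

**Proposition 3.** *For every $b>0$, the time $T_\varepsilon$ is finite, tends to infinity as $\varepsilon\to0$, and satisfies*
$$\lim_{\varepsilon\to0}\ \varepsilon\,e^{\Gamma T_\varepsilon}\,T_\varepsilon^{-(2N-1)/4}=C_*:=\frac{\nu c_*}{J}\in(0,\infty).$$
*Equivalently,*
$$\Gamma T_\varepsilon=\log\frac1\varepsilon+\frac{2N-1}4\log\Big(\frac1\Gamma\log\frac1\varepsilon\Big)+\log C_*+o(1).$$

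By (2), $N=1$ exactly when $b^2\ge(\sqrt5-1)/2$, and $N\sim\pi/(2\sqrt2\,b)$ as $b\to0$.

Both halves of the proof use the monic Hermite polynomial $p_n$, which satisfies
$$\partial_z^ne^{-2az^2}=(-4a)^np_n(z)e^{-2az^2},\qquad |\lambda_*'|^{2n}\int p_n^2e^{-2az^2}dz=J^2.\tag{9}$$

**Proof of the upper bound:** Fix $\eta>0$ and let $T$ be large. Put $\kappa_T=\kappa_*-T^{-3/4}$ and $\zeta=\lambda(\kappa_T)$, and take $c=c(\zeta)$ from Lemma 1. Then $\theta[h_c]-\pi/2$ is at least a positive multiple of $T^{-3/4}$.

Let $\psi\in C_c^\infty$ be even with $\int\psi=1$, and put $\psi_T(\kappa)=\sqrt T\,\psi(\sqrt T(\kappa-\kappa_T))$. Define
$$r=e^{-\Omega T}\sum_{j=0}^{n}\frac{c_j}{j!}\,\mathcal D^j\psi_T,\qquad \mathcal D\phi=-\partial_\kappa\big(\phi/\lambda'(\kappa)\big).$$
Integration by parts gives
$$h(\lambda;0,T)=\int\psi_T(\kappa)\sum_{j=0}^n\frac{c_j}{(\lambda-\lambda(\kappa))^{j+1}}\,d\kappa=h_c+O(T^{-1}),$$
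because the first moment of $\psi$ vanishes. By Proposition 1(iv),
$$\theta(0,T)>\pi/2 .\tag{10}$$

The term $j=n$ dominates the norm of $r$. With $z=\sqrt T(\kappa-\kappa_T)$,
$$\|r\|_{L^2}^2=e^{-2\Gamma T}\,T^{n+1/2}\,\frac{|c_n|^2}{(n!)^2|\lambda_*'|^{2n}}\Big(\int|\psi^{(n)}|^2e^{2az^2}dz+o(1)\Big).$$
For $\psi=\sqrt{2a/\pi}\,e^{-2az^2}$, formula (9) shows that the factor after $T^{n+1/2}$ tends to $|c_n|^2/J^2$. Normalized even cut-offs of this Gaussian come arbitrarily close to that value.

Since $r$ is exponentially small, Lemma 2 applies at $t=0$. Interpolation between $L^2$ and $H^{2k}$ gives
$$\|u_r(0)\|_{H^k}=\|u_r^{\rm lin}(0)\|_{H^k}+O(\|r\|^{3/2})=(\nu+o(1))\|r\|_{L^2}.$$
Hence, for any $\eta'>0$ and all large $T$, we can arrange
$$\|u_r(0)\|_{H^k}\le(1+\eta')\,C_*\,e^{-\Gamma T}\,T^{(2N-1)/4}.\tag{11}$$

By Proposition 2, $\theta\to\alpha$ as $|y|\to\infty$, uniformly for $0\le t\le T$. So (10) gives a first time $t_b<T$ at which $\theta$ reaches $\pi/2$. On $[0,t_b)$, Lemma 2 shows that $u_r$ is the $H^k$ solution with datum $u_r(0)$. As $t\to t_b$, its amplitude stays bounded and its slope $\tan\theta$ becomes unbounded. Thus $T^*(u_r(0))<T$, and (11) gives the upper bound. $\square$

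The lower bound, for arbitrary data, is proved in Appendix A.

## IV. Generic wave breaking

**Proposition 4.** *Let $b>0$ and $\eta>0$. For all sufficiently small $\varepsilon$, every ball of radius $\varepsilon$ in $H^k$, whatever its centre, contains a nonempty open set on which $T^*\le T_\varepsilon+\eta$. In particular, the data with global solutions are nowhere dense in $H^k$.*

The proof uses the fact that disturbances travel only to the right.

**Lemma 3.** *Let $q,\tilde q$ solve (1) for $x<X$, $0<t<T$, with $q-q_0$ and $\tilde q-q_0$ in $C([0,T];H^2(-\infty,X))$. Then*
$$\|(q-\tilde q)(t)\|_{L^2(-\infty,X)}\le e^{Ct}\|(q-\tilde q)(0)\|_{L^2(-\infty,X)},$$
*where $C$ depends only on the $W^{1,\infty}$ norms of $q,\tilde q$ in that region.*

This lemma is proved in Appendix B.

**Proof of Proposition 4:** Let $T=T_\varepsilon+\eta$. By Proposition 3 and (11), for small $\varepsilon$ there is a solution $(x,q)$ from Section III that satisfies (10) and whose datum $w=u_r(0)$ has $\|w\|_{H^k}<\varepsilon$. Fix $X>x(0,0)$. We claim that
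$$T^*(v)\le T\quad\text{whenever }v\in H^k\text{ is sufficiently close to }w\text{ in }H^k(-\infty,X).\tag{12}$$

Suppose instead that $v_j\to w$ in $H^k(-\infty,X)$ and $T^*(v_j)>T$. Let $q_j$ be the corresponding solutions.

Choose $X_0$ so far to the left that two conditions hold. First, $q$ is single-valued with bounded slope for $x<X_0$, $t\le T$. Second, for large $j$, the data $v_j$ cut off smoothly between $X_0$ and $X_0+1$ are so small that their solutions have $H^2$ norm at most $1$ on $[0,T]$. This is possible by (C1) below.

By Lemma 3, $q_j$ agrees with the cut-off solution for $x<X_0$, so $q_j-q_0$ is bounded in $H^2$ there. Lemma 3 and interpolation now give $q_j\to q$ in $C^1_x$ on that region, uniformly in $t$.

Choose $y_0<0$ with $x(y_0,t)<X_0-1$ on $[0,T]$. Parametrize $q_j$ along its characteristics so that (3) holds and $x_j(y_0,0)=x(y_0,0)$. Then $q_j(y_0,t)\to q(y_0,t)$ uniformly on $[0,T]$. Also $\partial_yR_j(y,0)\to R_y(y,0)$ uniformly on $[y_0,0]$.

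By (3), $R_{yt}=\frac14[[\sigma_3,R],R_y]$. This is a rotation of $R_y$ with angular velocity linear in $q$. Hence $\mathcal S_j=|\partial_yR_j-R_y|$ and $\mathcal Q_j=|q_j-q|$ satisfy
$$\mathcal S_j(y,t)\le\mathcal S_j(y,0)+C\int_0^t\mathcal Q_j(y,t')\,dt',\qquad \mathcal Q_j(y,t)\le\mathcal Q_j(y_0,t)+C\int_{y_0}^y\mathcal S_j(y',t)\,dy' .$$
Iteration gives $\mathcal S_j\to0$ on $[y_0,0]\times[0,T]$. But $\partial_yx_j>0$ for a classical solution, while $x_y(0,T)<0$ by (10). This contradiction proves (12).

Now let $u_0\in H^k$ be arbitrary. Choose a smooth cut-off $\phi$, equal to $1$ on $(-\infty,X)$ and to $0$ far to the right, with $\|\phi w\|_{H^k}<\varepsilon$. Put
$$v(\xi)=(\phi w)(\xi+s)+\big(1-\phi(\xi+s)\big)u_0(\xi).$$
For large $s$ we have $\|v-u_0\|_{H^k}<\varepsilon$. Equation (8) is translation invariant, so (12) applies to a neighbourhood of $v$. $\square$

## V. Conclusions and discussions

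The link between MI and wave breaking suggested in [3] holds for every nonzero plane wave of the CSP equation. The leading term of the earliest breaking time is the linear amplification time. The second term is a staircase in the steepness and records the order of the breather needed to overturn the wave. The constant term is attained by wave packets whose Fourier profiles are Hermite–Gaussian to leading order.

The rogue waves of [3] that are smooth differ from a plane wave by an $H^k$ function. By Proposition 4, the initial datum of each of them is a limit of data that break. This contrasts with the small-data global existence for the real equation on the zero background [8].

Two limitations should be noted. The time $T_\varepsilon$ refers to the worst perturbation of a given size, and an individual solution may last much longer. Also, Proposition 4 uses unweighted spaces on the line, so it does not cover periodic perturbations or perturbations with a prescribed support.

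## Appendix A: Proof of the lower bound in Proposition 3

Fix $\eta\in(0,1)$, and let $T$ be the large solution of
$$\varepsilon e^{\Gamma T}T^{-(2N-1)/4}=(1-\eta)C_* .$$
Let $\|u_0\|_{H^k}\le\varepsilon$. We show that $T^*(u_0)>T$ for small $\varepsilon$. All estimates are uniform in $u_0$. Let $r\in L^2(\Delta)$ be the growing part of $u_0$, as defined in Appendix C.

*Step 1: the exact solution $u_r$ stays away from overturning.* Take $\zeta=\lambda_*$ and $c=(c_0,\dots,c_n)$ from (7). For $0\le t\le T$, the Cauchy–Schwarz inequality gives
$$\|h-h_c\|\le C\int_\Delta|r|\,e^{t\operatorname{Re}\Omega}|\kappa-\kappa_*|^Nd\kappa\le C\varepsilon e^{\Gamma t}(1+t)^{-(2N+1)/4}\le CT^{-1/2}.$$
By Proposition 1(i),(iv), $|M|$ is uniformly bounded and $\theta=\theta[h_c]+o(1)$.

If $t\le T/2$, then $c=o(1)$ and $\theta=\alpha+o(1)$. By Proposition 1(iii) there is a constant $\Lambda_0$ such that $\theta[h_c]$ stays a fixed distance below $\pi/2$ when $|c|\ge\Lambda_0$. It remains to treat $T/2\le t\le T$ and $|c|\le\Lambda_0$.

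The polynomial
$$P(\lambda)=\Big(\frac{\lambda_*'}{\sqrt t}\Big)^np_n\Big(\frac{\sqrt t\,(\lambda-\lambda_*)}{\lambda_*'}\Big)$$
is monic in $\lambda-\lambda_*$, and its lower coefficients are $O(t^{-1/2})$. Therefore
$$c_n=\int_\Delta re^{i\kappa y+\Omega t}P(\lambda(\kappa))\,d\kappa+o(1).$$
Apply the Cauchy–Schwarz inequality with (C3), substitute $z=\sqrt t(\kappa-\kappa_*)$, and use dominated convergence and (9). The result is
$$|c_n|\le\frac\varepsilon\nu\,e^{\Gamma t}\,t^{-(2N-1)/4}\,(J+o(1))+o(1)\le(1-\eta)c_*+o(1).$$
By (6) and compactness, $\theta[h_c]$ again stays a fixed distance below $\pi/2$. So Lemma 2 applies on $[0,T]$ with $\Lambda$ independent of $\varepsilon$.

*Step 2: the linear stage.* Define $t_1$ by $e^{\Gamma t_1}=\varepsilon^{-1/2}$. Inequality (C1) with $v=0$ gives $\|u(t)\|_{H^k}\le2\varepsilon e^{\Gamma t}$ for $t\le t_1$. By Duhamel's formula, $u(t_1)$ differs from the solution of the linearized equation by $O(\varepsilon)$ in $L^2$.

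Put $d=u-u_r$. Using (C2) and Lemma 2, we obtain, with $p=(\Gamma-\Gamma')/(2\Gamma)>0$,
$$\|d(t_1)\|_{L^2}\le C\varepsilon^{1/2+p},\qquad \|d(t_1)\|_{H^k}\le C\varepsilon^{1/2}.$$

*Step 3: the nonlinear stage.* By Lemma 2 and the definition of $T$,
$$\int_{t_1}^T\|u_r\|_{W^{k+1,\infty}}dt\le C\int_{t_1}^T\min(1,\varepsilon e^{\Gamma t})\,dt\le C\log T,\qquad e^{\Gamma(T-t_1)}\le\varepsilon^{-1/2}T^C .$$
As long as $t\le T$ and $\|d\|_{W^{1,\infty}}\le1/T$, inequality (C1) with $v=u_r$ therefore gives
$$\|d\|_{L^2}\le\varepsilon^pT^C,\qquad \|d\|_{H^k}\le T^C .$$
Interpolation yields
$$\|d\|_{W^{1,\infty}}\le C\|d\|_{L^2}^{1/4}\|d\|_{H^2}^{3/4}\le\varepsilon^{p/4}T^C .$$
This is $o(1/T)$, because $T=O(\log\frac1\varepsilon)$. The bootstrap closes, and $u$ continues beyond $T$. Since $\eta$ is arbitrary, this and the upper bound prove Proposition 3. $\square$

## Appendix B: Proof of Lemma 3

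The difference $d=q-\tilde q$ satisfies $d_{xt}+d=Y_x$ for $x<X$, where
$$Y=-\tfrac12|q|^2d_x-\tfrac12(|q|^2-|\tilde q|^2)\tilde q_x .$$
Extend $Y$ and $d(0)$ by zero to $\mathbb R$. For $s>0$, let $d_s$ solve
$$\partial_td_s+(\partial_x+s)^{-1}d_s=Y,\qquad d_s(0)=d(0).$$
The multipliers $e^{-t/(i\kappa+s)}$ are bounded by $1$ and converge almost everywhere as $s\to0$. So $d_s$ converges in $C([0,T];L^2)$ to a solution $d_0$ of $d_{xt}+d=Y_x$ on $\mathbb R$.

For $x<X$, the function $e=d-d_0$ satisfies $e_x=-\int_0^te\,dt'$. Hence
$$\partial_x\int_0^T|e|^2dt=-\Big|\int_0^Te\,dt\Big|^2\le0 .$$
A nonnegative, nonincreasing function that is integrable on $(-\infty,X)$ vanishes. Thus $d=d_0$ there.

With $V=(\partial_x+s)^{-1}d_s$ we have
$$\operatorname{Re}\int_{-\infty}^X\bar d_sV\,dx=\tfrac12|V(X)|^2+s\int_{-\infty}^X|V|^2dx\ge0 .$$
Letting $s\to0$ in the energy identity for $d_s$ gives, with norms in $L^2(-\infty,X)$,
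$$\|d(t)\|^2\le\|d(0)\|^2+2\int_0^t\operatorname{Re}\int_{-\infty}^X\bar d\,Y\,dx\,dt' .$$
Integrate the first term of $Y$ by parts. The boundary term is $-\frac14|q|^2|d|^2\le0$, and the rest is $O(\|d\|^2)$. Gronwall's inequality completes the proof. $\square$

## Appendix C: Modulational instability analysis and energy estimates

The operator $\mathcal A$ is skew-adjoint and commutes with derivatives and mollifiers, so it drops out of all energy estimates. The usual energy method for scalar transport equations therefore gives existence and uniqueness for (8) in $C_tH^k$, and continuation while $\|u\|_{W^{1,\infty}}$ is bounded (compare [1,9]). Taking Fourier transforms shows that, in this class, (8) in Duhamel form is equivalent to (1) in distributions.

For two solutions, $d=u-v$ satisfies
$$d_t+\mathcal Ad+f(u)d_\xi=i\Gamma(d+\bar d)-(f(u)-f(v))v_\xi+i\big(\mathcal G(u)-\mathcal G(v)\big),$$
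where $\mathcal G(u)=f(u)(b+u)-\Gamma(u+\bar u)$ has only quadratic and cubic terms. The first term on the right contributes at most $\Gamma\|d\|_{H^j}^2$ to the energy identity. Integration by parts and the standard product and commutator estimates handle the other terms. For $j=0$ and $j=k$ we obtain
$$\frac d{dt}\|d\|_{H^j}\le\Big(\Gamma+C\|v\|_{W^{k+1,\infty}}+C\|d\|_{W^{1,\infty}}\Big)\|d\|_{H^j},\tag{C1}$$
where $C$ depends only on $b$, $k$ and a bound for the two norms in the bracket.

For the linearized equation and $\kappa>0$, the vector $\mathbf z=(\hat u(\kappa),\overline{\hat u(-\kappa)})^T$ satisfies $\mathbf z_t=L\mathbf z$, with
$$L=-\frac{i\kappa}{1-\kappa^2}I-iE,\qquad E=\begin{pmatrix}\omega&-\Gamma\\ \Gamma&-\omega\end{pmatrix},\qquad \omega=\frac{\kappa^2}{1-\kappa^2}-\Gamma .$$
The Hermitian part of $L$ is $-\Gamma\sigma_2$, so $\|e^{tL}\|\le e^{\Gamma t}$.

Since $E^2=(\omega^2-\Gamma^2)I$, the growth rate is $\operatorname{Re}\sqrt{\Gamma^2-\omega^2}$. It equals $\Gamma$ only at $\kappa_*$, where $\omega=0$. For $|\omega|\ge2\Gamma$ the matrices $e^{tL}$ are uniformly bounded. Hence $\|e^{tL}\|\le Ce^{\Gamma't}$ outside $\Delta$, for some $0<\Gamma'<\Gamma$.

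On $\Delta$, direct substitution using $(1-\kappa^2)\lambda^2-4\lambda+4(1+b^2)=0$ shows that $(A_+,A_-)^T$ is an eigenvector of $L$ with eigenvalue $\Omega$. The other eigenvalue has negative real part. Define $r(\kappa)$ so that $r\,(A_+,A_-)^T$ is the spectral projection of $\mathbf z(\kappa,0)$ onto this eigenvector. If $\|u_0\|_{H^k}\le\varepsilon$, the solution $u^{\rm lin}$ of the linearized equation satisfies
$$\|u^{\rm lin}(t)-u_r^{\rm lin}(t)\|_{L^2}\le C\varepsilon e^{\Gamma't}.\tag{C2}$$

At $\kappa_*$ the matrix $L$ is normal, so the projection has norm $1+O(|\kappa-\kappa_*|)$. By the definition of $\nu$,
$$\int_\Delta\frac{|r(\kappa)|^2}{(1+C|\kappa-\kappa_*|)^2}\,d\kappa\le\frac{\varepsilon^2}{\nu^2}.\tag{C3}$$
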